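\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\no}[1]{\lVert #1\rVert}
\newcommand{\ps}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\title[A short proof of many-body unique continuation]{A short proof of strong unique continuation \\ for many-body Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Garrigue's strong unique continuation theorem for many-body Schr\"odinger operators. It uses no Carleman estimate. A single bound on a Rayleigh quotient of the harmonic oscillator excludes both zeros of infinite order and zero sets of positive measure. The proof also covers potentials in $L^p_\loc(\R^d)$ at the endpoint $p=\max(2d/3,2)$.
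\end{abstract}

\maketitle

Density Functional Theory rests on the theorem of Hohenberg and Kohn \cite{HK}, by which the density of a ground state determines the external potential up to a constant. Lieb \cite{Lieb} pointed out that the proof needs a unique continuation property (UCP): the ground state must be nonzero almost everywhere.

For $N$ particles in $\R^d$, the theorem of Jerison and Kenig \cite{JK} requires an integrability exponent that grows with $N$. Georgescu \cite{Geo} and Schechter and Simon \cite{SS} found conditions independent of $N$, for solutions vanishing on an open set. The strong UCP, for potentials in $L^p_\loc(\R^d)$ with $p>\max(2d/3,2)$, is due to Garrigue \cite{Gar1}. His proof first produces a zero of infinite order by an argument of de Figueiredo and Gossez \cite{FG}, and shows that $\nabla\Psi$ and $\Delta\Psi$ vanish there to infinite order too. It then applies a fractional Carleman inequality with a singular convexified weight, established in a separate article \cite{Gar2}, and finally propagates the vanishing from one ball to the whole space. We know of no simpler proof in the literature; the recent extension to the Pauli--Fierz model \cite{Csi} follows the same route.

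The proof below needs none of these steps. We cut off the solution, dilate it by a factor $r$, multiply it by a Gaussian, and show that its normalised harmonic oscillator energy $Q(r)$ stays bounded as $r\to0$. Both forms of the UCP follow directly. Beyond calculus and the Fourier transform, we use only Sobolev's inequality and Lebesgue's density theorem.

The method comes from parabolic equations. The function $Q$ is Poon's frequency \cite{Poon} in similarity variables \cite{Chen}, and we differentiate it as in the Dirichlet quotient method \cite{AN,BT}. The closest earlier argument is that of Kukavica and Le \cite{KL}, who build on \cite{CK} and treat parabolic equations with potentials in $L^p$, $p>2n/3$, on the $n$-torus or under a global growth condition. From them come the ideas of starting at a small scale and of absorbing second derivatives into the positive term of $Q'$. Cut-offs in Poon's frequency, and the passage from Gaussian integrals to integrals over balls, appear in \cite{EFV}. For elliptic frequency functions, see \cite{GL} and the recent work \cite{Dav}, where $p\ge n$. Our contribution is to notice that, for a stationary solution, this method needs only the inequality \eqref{hyp} below, which passes from $\R^d$ to $\R^{dN}$, and that the compact support of the cut-off solution supplies exactly the initial bound required.

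\section{Main results}

\subsection{Strong unique continuation property}
We write $\no{\cdot}$ for the $L^2$ norm on the whole space, $B_R(x_0)$ for the open ball, and $B_R=B_R(0)$. Functions may be complex valued. A function $\Psi$ \emph{vanishes to infinite order} at $x_0$ if $\int_{B_\rho(x_0)}|\Psi|^2=O(\rho^k)$ as $\rho\to0$, for every $k$.

\begin{theorem}[Strong UCP]\label{main}
Let $n\ge1$ and $V\in L^2_\loc(\R^n)$. Suppose that for all $R,a>0$ there is $c\ge0$ such that
\begin{equation}\label{hyp}
\int_{B_R}|V|^2|\varphi|^2\le a\,\no{\nabla\varphi}\,\no{\Delta\varphi}+c\,\no{\varphi}^2
\qquad\text{for all }\varphi\in H^2(\R^n).
\end{equation}
If $\Psi\in H^2_\loc(\R^n)$ solves $-\Delta\Psi+V\Psi=0$ and vanishes either on a set of positive measure or to infinite order at some point, then $\Psi=0$.
\end{theorem}

The main theorem of \cite{Gar1} has the same conclusion. It assumes that, for some $\delta>0$ and every $R>0$,
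\begin{equation}\label{gar}
\int_{B_R}|V|^2|\varphi|^2\le \eps_{\delta,n}\,\no{(-\Delta)^{\frac34-\delta}\varphi}^2+c_R\no{\varphi}^2
\qquad\text{for all }\varphi\in H^2(\R^n),
\end{equation}
with a particular constant $\eps_{\delta,n}$. This implies \eqref{hyp}, whatever the value of that constant. Indeed,\footnote{We take $\delta\le3/4$. If $\delta>3/4$, test \eqref{gar} on $e^{i\xi\cdot x}\varphi$ with $\widehat\varphi\in C_c^\infty$ and let $|\xi|\to\infty$. This shows that $V$ is locally bounded, and \eqref{hyp} is then trivial.} for any $a>0$ we have $\eps_{\delta,n}|k|^{3-4\delta}\le a|k|^3+C$ for some $C$, while the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\int_{\R^n}|k|^3|\widehat\varphi(k)|^2\,dk\le\no{\nabla\varphi}\,\no{\Delta\varphi}.
\end{equation}
So Theorem \ref{main} contains Garrigue's theorem in full. Remark \ref{local} extends it to connected domains and to $\delta=0$.

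\subsection{Application to $N$-body operators}
Given an external potential $v$ and an interaction $w$ on $\R^d$, set
\[
H^N(v)=-\Delta+\sum_{i=1}^Nv(x_i)+\sum_{1\le i<j\le N}w(x_i-x_j)\qquad\text{on }\R^{dN}.
\]

\begin{corollary}[Many-body UCP]\label{many}
Let $v$ and $w$ satisfy the hypothesis of Theorem \ref{main} in $\R^d$. This holds in particular if $v,w\in L^p_\loc(\R^d)$ with $p=\max(2d/3,2)$. If $\Psi\in H^2_\loc(\R^{dN})$ is a nonzero solution of $H^N(v)\Psi=E\Psi$ with $E\in\C$, then $\Psi\ne0$ almost everywhere and $\Psi$ has no zero of infinite order.
\end{corollary}

In \cite{Gar1} the exponent has to be strictly larger. For $d=3$, the endpoint $p=2$ includes Kato's class $L^2+L^\infty$.

\subsection{Hohenberg-Kohn theorem}
The one-particle density $\rho_\Psi$ is the sum of the $N$ marginals of $|\Psi|^2$ on $\R^d$. For real $v,w\in(L^p+L^\infty)(\R^d)$, with $p$ as above, the estimates of Section \ref{sec3} hold on the whole space. Hence $H^N(v)$ is self-adjoint on $H^2(\R^{dN})$ and bounded below, by the Kato--Rellich theorem.

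\begin{theorem}[Hohenberg-Kohn]
Let $v_1,v_2,w\in(L^p+L^\infty)(\R^d)$ be real, with $p=\max(2d/3,2)$. If $H^N(v_1)$ and $H^N(v_2)$ have normalised ground states $\Psi_1$ and $\Psi_2$ with the same density, then $v_1-v_2$ is constant.
\end{theorem}

\begin{proof}
This is the argument of \cite{HK,Lieb}. Let $E_1,E_2$ be the ground state energies and $t=\int\rho_{\Psi_1}(v_1-v_2)$. Using each state as a trial function for the other operator gives $E_1\le E_2+t$ and $E_2\le E_1-t$. Both are therefore equalities, and $\Psi_2$ is also a ground state of $H^N(v_1)$. Subtract its two eigenvalue equations and divide by $\Psi_2$, as Corollary \ref{many} allows. We get $\sum_i(v_1-v_2)(x_i)=E_1-E_2$ almost everywhere, and conclude by fixing $x_2,\dots,x_N$ outside a null set.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\Psi$ be a nonzero solution. We show that for every $x_0\in\R^n$ there are $\kappa,m>0$ such that, for all small $\rho>0$,
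\begin{equation}\label{goal}
\int_{B_\rho(x_0)}|\Psi|^2\ge\kappa\rho^m
\qquad\text{and}\qquad
\big|B_\rho(x_0)\cap\{\Psi\ne0\}\big|\ge\kappa\rho^n .
\end{equation}
The first inequality excludes zeros of infinite order. The second says that $\{\Psi=0\}$ has no point of density one, so that it is a null set by Lebesgue's theorem. The hypothesis is invariant under translations, and we take $x_0=0$.

\subsection*{Step 1. Dilations and the harmonic oscillator}
Fix $R$ such that $\no{\Psi}_{L^2(B_R)}>0$. Take $\eta\in C_c^\infty(B_{2R})$ with $0\le\eta\le1$ and $\eta=1$ on $B_R$. Then $u=\eta\Psi\in H^2(\R^n)$ satisfies
\[
\Delta u=Vu+g,\qquad g=2\nabla\eta\cdot\nabla\Psi+\Psi\Delta\eta\in L^2(\R^n),\qquad g=0\text{ on }B_R.
\]
For $r>0$ put
\[
u_r(x)=r^{n/2}u(rx),\qquad \Phi_r=e^{-|x|^2/2}u_r,\qquad f_r=e^{-|x|^2/2}\Delta u_r .
\]
The function $\Phi_r\in H^2(\R^n)$ is nonzero and supported in $B_{2R/r}$. Since $x\cdot\nabla u\in H^1$, the map $r\mapsto\Phi_r$ is $C^1$ with values in $H^1$. We often omit the index $r$ on $\Phi$ and $f$. With $h=-\Delta+|x|^2$, the product rule gives
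\begin{equation}\label{evol}
2r\,\partial_r\Phi=e^{-|x|^2/2}\big(2x\cdot\nabla u_r+nu_r\big)=h\Phi+f .
\end{equation}
We define three functions of $r$, the first of which is the \emph{frequency}:
\[
Q=\frac{\ps{\Phi,h\Phi}}{\no{\Phi}^2}=\frac{\no{\nabla\Phi}^2+\no{x\Phi}^2}{\no{\Phi}^2},
\qquad K=\frac{\no{h\Phi}}{\no{\Phi}},
\qquad F=\frac{\no{f}}{\no{\Phi}} .
\]
Expanding the squares and integrating by parts, we find
\begin{gather}
\no{e^{-|x|^2/2}\nabla u_r}^2=\no{\nabla\Phi+x\Phi}^2=(Q-n)\no{\Phi}^2,\label{ibp}\\
\no{h\Phi}^2=\no{\Delta\Phi}^2+\no{|x|^2\Phi}^2+2\no{|x|\nabla\Phi}^2-2n\no{\Phi}^2.\notag
\end{gather}
The first identity gives $Q\ge n$, and the second gives $\no{\Delta\Phi}^2\le(K^2+2n)\no{\Phi}^2$. Hence
\begin{equation}\label{basic}
1\le n\le Q\le K,\qquad \no{\nabla\Phi}\le Q^{1/2}\no{\Phi},\qquad \no{\Delta\Phi}\le2K\no{\Phi}.
\end{equation}

\subsection*{Step 2. Estimate of the source term}
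Set $\eps=1/(10R)$. We claim that there is $r_0\in(0,R/\sqrt n\,]$ such that
\begin{equation}\label{source}
F^2\le\eps r\,Q^{1/2}K\qquad\text{for }0<r\le r_0 .
\end{equation}
Let $G(y)=e^{-|y|^2/(2r^2)}$ and $\varphi=Gu$, so that $\Phi(x)=r^{n/2}\varphi(rx)$. By scaling,
\[
\no{\varphi}=\no{\Phi},\qquad
\no{\nabla\varphi}\,\no{\Delta\varphi}=r^{-3}\no{\nabla\Phi}\,\no{\Delta\Phi},\qquad
\no{f}=r^2\no{V\varphi+Gg}.
\]
The weight $G$ is larger inside $B_R$, where $u=\Psi$, than outside, where $g$ is supported. Therefore
\[
\no{Gg}\le e^{-R^2/(2r^2)}\no{g}\le A\no{\varphi},
\qquad A=\no{g}/\no{\Psi}_{L^2(B_R)}.
\]
Now apply \eqref{hyp} on $B_{2R}$ with $a=\eps/5$. Together with \eqref{basic}, it gives
\[
F^2\le 2r^4\,\frac{\no{V\varphi}^2+\no{Gg}^2}{\no{\varphi}^2}\le 4ar\,Q^{1/2}K+2(c+A^2)r^4 .
\]
Since $Q^{1/2}K\ge1$, the claim holds as soon as $2(c+A^2)r_0^3\le a$.

\subsection*{Step 3. The frequency is bounded}
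Let $0<r\le r_0$, so that $\eps r\le1/10$. We first get a rough bound from the support of $\Phi$. By \eqref{basic} and \eqref{source} we have $F\le K/2$. Use this in \eqref{evol}, along with \eqref{ibp} and the fact that $|x|\le2R/r$ on the support:
\[
\frac Q2\le K-F\le\frac{\no{2r\,\partial_r\Phi}}{\no{\Phi}}\le\frac{4R}{r}\,Q^{1/2}+n\le\frac{5R}{r}\,Q^{1/2}.
\]
The last inequality holds because $\sqrt n\le Q^{1/2}$ and $\sqrt n\le R/r$. Thus
\begin{equation}\label{rough}
Q(r)^{-1/2}\ge\eps r .
\end{equation}

Next we differentiate $Q$. Let $D=\no{(h-Q)\Phi}/\no{\Phi}$, and note that $K\le D+Q$. Since $(h-Q)\Phi$ is orthogonal to $\Phi$, equation \eqref{evol} yields
\[
rQ'=\frac{\re\ps{(h-Q)\Phi,\,2r\,\partial_r\Phi}}{\no{\Phi}^2}
=D^2+\frac{\re\ps{(h-Q)\Phi,f}}{\no{\Phi}^2}\ge\frac{D^2-F^2}{2}.
\]
We insert \eqref{source} and minimise over $D$:
\[
2rQ'\ge D^2-\eps rQ^{1/2}(D+Q)\ge-\frac{\eps^2r^2}{4}\,Q-\eps rQ^{3/2}\ge-2\eps rQ^{3/2}.
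\]
In other words, $(Q^{-1/2})'\le\eps/2$. Integrating from $r$ to $r_0$ and using \eqref{rough} at $r_0$, we obtain $Q(r)^{-1/2}\ge\eps r_0-\eps r_0/2$, that is,
\begin{equation}\label{bounded}
Q(r)\le M:=\frac{4}{(\eps r_0)^2}\qquad\text{for }0<r\le r_0 .
\end{equation}

\subsection*{Step 4. Proof of \eqref{goal}}
Let $0<r\le r_0$ and $\lambda=\sqrt{2M}$. By \eqref{bounded} we have $\no{x\Phi_r}^2\le M\no{\Phi_r}^2$, so at least half of the mass of $\Phi_r$ lies in $B_\lambda$:
\begin{equation}\label{half}
\frac12\no{\Phi_r}^2\le\int_{B_\lambda}|\Phi_r|^2\le\int_{B_{\lambda r}}|\Psi|^2 .
\end{equation}
Differentiating $\no{\Phi_r}^2=\int|u(y)|^2e^{-|y|^2/r^2}dy$ gives
\[
r\frac{d}{dr}\no{\Phi_r}^2=2\no{x\Phi_r}^2\le2M\no{\Phi_r}^2 .
\]
Hence $\no{\Phi_r}^2\ge(r/r_0)^{2M}\no{\Phi_{r_0}}^2$. With \eqref{half}, this is the first inequality of \eqref{goal}, for $\rho=\lambda r$ and $m=2M$.

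For the second, let $S_r=\{x\in B_\lambda:\Psi(rx)\ne0\}$ and $q=2+2/n$. By \eqref{half}, H\"older's inequality, the Sobolev embedding $H^1(\R^n)\subset L^q(\R^n)$ and \eqref{bounded},
\[
\frac12\no{\Phi_r}^2\le\int_{S_r}|\Phi_r|^2\le|S_r|^{\frac1{n+1}}\no{\Phi_r}_{L^q}^2\le C_n(1+M)\,|S_r|^{\frac1{n+1}}\no{\Phi_r}^2 .
\]
So $|S_r|=r^{-n}|B_{\lambda r}\cap\{\Psi\ne0\}|$ is bounded below by a positive constant independent of $r$. This proves \eqref{goal} and the theorem. \qed

\begin{remark}\label{local}
The proof used the equation and \eqref{hyp} only on $B_{2R}(x_0)$, and only with $a=1/(50R)$. Suppose now that $\Psi$ is a solution in a connected open set $\Omega$, and that on a neighbourhood of each point \eqref{hyp} holds for \emph{some} $a$ and $c$. The proof then applies with a small radius $R$, which can be chosen locally uniformly in $x_0$. It shows that $\Psi=0$ on $B_R(x_0)$ whenever \eqref{goal} fails at $x_0$. If this happens at one point, the open set of points near which $\Psi$ vanishes is nonempty and closed in $\Omega$, so $\Psi=0$. By \eqref{cs}, this covers \eqref{gar} with $\delta=0$ and an arbitrary constant.
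\end{remark}

\section{Proof of Corollary \ref{many}}\label{sec3}

The potentials satisfying the hypothesis of Theorem \ref{main} form a vector space that contains the constants, so we may treat each term of the total potential separately. Let $\varphi\in H^2(\R^{dN})$. On the ball $B_R$ of $\R^{dN}$ we have $|x_i-x_j|<2R$. Apply \eqref{hyp} for $w$, with radius $2R$, in the variable $x_i-x_j$, keeping all $x_\ell$ with $\ell\ne i$ fixed. Integrating over these and using the Cauchy--Schwarz inequality, we get
\[
\int_{B_R}|w(x_i-x_j)|^2|\varphi|^2\le a\,\no{\nabla_{x_i}\varphi}\,\no{\Delta_{x_i}\varphi}+c\no{\varphi}^2
\le a\,\no{\nabla\varphi}\,\no{\Delta\varphi}+c\no{\varphi}^2,
\]
where the last step is Plancherel's theorem. The terms $v(x_i)$ are handled in the same way, and Theorem \ref{main} applies with $n=dN$.

It remains to check the hypothesis for $v\in L^p_\loc(\R^d)$ with $p=\max(2d/3,2)$. Define $q$ by $1/p+1/q=1/2$. Then
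\begin{equation}\label{sob}
\no{\varphi}_{L^q}^2\le C_d\big(\no{\nabla\varphi}\,\no{\Delta\varphi}+\no{\varphi}^2\big)
\qquad\text{for all }\varphi\in H^2(\R^d).
\end{equation}
For $d\ne3$ this follows from \eqref{cs} and the Sobolev embedding $H^{3/2}\subset L^q$, where $q=\infty$ if $d\le2$ and $q=2d/(d-3)$ if $d\ge4$. For $d=3$ we have $q=\infty$, and \eqref{sob} is Agmon's inequality. To prove it, split the Fourier integral at $|k|=t$ to get
\[
\no{\widehat\varphi}_{L^1}\le(4\pi t)^{1/2}\no{\nabla\varphi}+(4\pi/t)^{1/2}\no{\Delta\varphi},
\]
and choose $t=\no{\Delta\varphi}/\no{\nabla\varphi}$. Finally, for any $L>0$, H\"older's inequality gives
\[
\int_{B_R}|v|^2|\varphi|^2\le\no{v\mathbf 1_{\{|v|>L\}}}_{L^p(B_R)}^2\no{\varphi}_{L^q}^2+L^2\no{\varphi}^2 .
\]
The norm of $v\mathbf 1_{\{|v|>L\}}$ tends to $0$ as $L\to\infty$, so \eqref{sob} yields \eqref{hyp} for every $a>0$. \qed

\end{document}
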